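# Products of conjugates of a subgroup in an arbitrary finite group

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $H$ be a proper subgroup of a finite group $G$ whose conjugates generate $G$. Comparing orders in the quotients of $G$ gives a lower bound $\beta$ for the number of conjugates of $H$ whose product is $G$. We prove that $O(\beta\log\log|G:H|)$ conjugates always suffice, and that the double logarithm cannot be removed. This is a Liebeck–Nikolov–Shalev theorem for all subgroups of all finite groups. Its proof rests on a sharp entropy inequality and does not use the classification of finite simple groups. Using the classification, we also show that $O(\log|G:H|)$ conjugates always suffice. We give further applications to base sizes, almost normal subgroups and commuting probability.

## 1. Introduction

All groups are finite, and "simple" means non-abelian simple. We write $\log$ for the logarithm to base 2, $\ln$ for the natural logarithm, and $\mathbb E_g$ for the average over $g\in G$. Also $H^g=g^{-1}Hg$ and $[x,y]=x^{-1}y^{-1}xy$. CFSG denotes the classification of finite simple groups.

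If $H\le G$ has normal closure $G$, let $\gamma(G,H)$ be the least $m$ such that $G=H^{g_1}\cdots H^{g_m}$ for some $g_i\in G$. The problem is to determine $\gamma(G,H)$.

### Previous results

Garonzi and Levy [GL] studied the minimum of $\gamma(G,H)$ over proper subgroups $H$. For non-solvable $G$ they bounded it by 36, and it was later shown to equal 3 [CGLMS]. For solvable $G$ they reduced the problem to affine primitive groups $\mathbb F_p^d\rtimes H$ with $H$ nilpotent, for which they proved
$$\frac{\log|G|}{\log|H|}\le\gamma(G,H)\le 2d(\log p+1).$$
They suggested that a tighter upper bound might exist. The best bounds known since then are the following.

* **Simple groups.** Liebeck, Nikolov and Shalev [LNS1, LNS2] conjectured that $\gamma(G,H)=O(\log|G|/\log|H|)$ for simple $G$, even when $H$ is only a subset. This was proved by Gill, Lifshitz, Pyber and Szabó [GLPS] together with Lifshitz [Lif], using CFSG and deep character bounds.
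* **Primitive groups.** Garonzi, Levy, Maróti and Simion [GLMS2] proved, using CFSG, that $\gamma(G,H)=O(\log n)$ when $G$ is primitive of degree $n$ with point stabilizer $H\ne1$. They pointed out the gap between this and $\log|G|/\log|H|$, and asked whether their bound can be improved.
* **Nilpotent subgroups.** The same authors [GLMS1] proved $\gamma(G,H)=O(\log|G:H|)$ for a proper Carter subgroup of a solvable group. For a suitable nilpotent subgroup of an arbitrary group they obtained this bound with an extra factor $(\log\log|G|)^2$.

### New results

A factorization of $G$ gives one of each quotient of $G$. Comparing orders, $\gamma(G,H)$ is therefore at least
$$\beta(G,H):=\max_{N\trianglelefteq G,\ N\ne G}\ \frac{\log|G:N|}{\log|HN:N|}.$$
Our main theorem says that this obvious obstruction is almost the only one.

**Theorem 1.** *Let $H$ be a proper subgroup of a finite group $G$ with normal closure $G$, and put $\beta=\beta(G,H)$. Then*
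$$\beta\ \le\ \gamma(G,H)\ \le\ 2\big\lceil\beta\ln\log|G:H|\big\rceil+1 .$$

The upper bound is asymptotically best possible up to a factor $4\ln2<3$.

**Theorem 2.** *Fix an integer $r$ with $r=1$ or $r\ge5$. There is a sequence of pairs $(G,H)$ with $|G:H|\to\infty$, $\beta(G,H)\to2r$ and*
$$\gamma(G,H)\ge\big(\tfrac12-o(1)\big)\,\beta(G,H)\log\log|G:H| .$$

If $G$ is primitive with point stabilizer $H\neq 1$, then $HN=G$ for every normal subgroup $N\ne1$. Hence $\beta=\log|G|/\log|H|$, and we obtain the following.

**Corollary 3.** *If $G$ is primitive of degree $n$ with point stabilizer $H\ne1$, then*
$$\frac{\log|G|}{\log|H|}\le\gamma(G,H)\le2\left\lceil\frac{\log|G|}{\log|H|}\ln\log n\right\rceil+1 .$$

This closes the gaps in [GL] and [GLMS2] up to a factor $O(\log\log n)$, for all O'Nan–Scott types at once.

Theorem 1 comes from a growth estimate with the exact constant.

**Theorem 4.** *With $G,H,\beta$ as in Theorem 1, every non-empty subset $A\subseteq G$ satisfies*
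$$\mathbb E_g\log|AH^g|\ \ge\ \log|A|+\frac1\beta\log\frac{|G|}{|A|}.$$
*Equality holds when $A$ is a normal subgroup attaining the maximum in the definition of $\beta$. For $0<\varepsilon<1$, some product of $\lceil\beta\ln(1/\varepsilon)\rceil$ conjugates of $H$ has at least $|G|^{1-\varepsilon}$ elements.*

For simple $G$, Theorem 1 is weaker than [GLPS, Lif] by the double logarithm, but it needs no classification. Theorem 4 is new even for simple groups, where it reads
$$\mathbb E_g\log|AH^g|\ge\log|A|+\log|H|-\frac{\log|A|\,\log|H|}{\log|G|}.$$
Thus $|A|\le|G|^\delta$ implies $|AH^g|\ge|A||H|^{1-\delta}$ for some $g$. This proves the "asymmetric growth" and "fast growth" conjectures of [GLPS] whenever one of the two sets is a subgroup.

When $H$ is very small, the following bound is better than Theorem 1. It is the only result of this paper that depends on CFSG.

**Theorem 5.** *There is an absolute constant $C$ such that $\gamma(G,H)\le C\log|G:H|$ for every finite group $G$ and every proper subgroup $H$ with normal closure $G$.*

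Up to the value of $C$, this contains the results of [GLMS1, GLMS2] quoted above, and it removes the factor $(\log\log|G|)^2$. Its order of magnitude is attained by the dihedral groups of order $2p$ [GL].

### The method

Let $\mathsf h$ denote Shannon entropy in bits. Call a random subgroup $K$ of $G$ *invariant* if $K^g$ has the same law as $K$ for every $g\in G$. The main example is a uniformly random conjugate of $H$.

**Theorem 6.** *Let $K$ be an invariant random subgroup of $G$, let $X$ be a random element of $G$ independent of $K$, and let $\theta\in\mathbb R$. Then*
$$\mathsf h(X\mid XK)-\theta\,\mathsf h(X)\ \le\ \max_{N\trianglelefteq G}\Big(\mathbb E\log|K\cap N|-\theta\log|N|\Big).$$
*Here the coset $XK$ is regarded as a random subset of $G$. Equality holds when $X$ is uniform on a maximizing $N$.*

This is an inequality of Brascamp–Lieb type. Such inequalities are known for homomorphisms of finite groups [Chr, BJ], which correspond to the case where $K$ is always normal. For $G=S_n$ and $K$ the symmetric group of a random subset of given size, Theorem 6 recovers the sharp entropy inequality of Bristiel and Caputo [BC].

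The strategy of showing that extremizers are closed under convolution is standard in Brascamp–Lieb theory, where it goes back to Ball. Our use of the chain rule resembles the fibring lemma of [GGMT]. The new point is Lemma 8, which shows that invariance of the law of $K$ can replace normality.

## 2. The entropy inequality

We use only basic properties of entropy: the chain rule, strict concavity, the bound of entropy by the logarithm of the size of the support, and the inequality $\mathsf h(U\mid V)\le\mathsf h(U\mid f(V))$.

Fix an invariant random subgroup $K$. For a probability measure $\mu$ on $G$, take $X$ with law $\mu$, independent of $K$, and put
$$c(\mu)=\mathsf h(X\mid XK).$$
Each of the random sets $XK$ and $KX$ determines $K$, because $K=(XK)^{-1}(XK)=(KX)(KX)^{-1}$.

**Lemma 7.**

1. *$c(\mu)=\mathsf h(X\mid KX)$.*
2. *$c(\mu)$ is unchanged by left and right translation of $\mu$.*
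3. *If $\mu$ is uniform on a subgroup $L$, then $c(\mu)=\mathbb E\log|K\cap L|$.*

*Proof.* For fixed $x$, the random set $Kx=xK^x$ has the same law as $xK$. Hence $(X,KX)$ and $(X,XK)$ have the same law, which gives (1).

For $a\in G$ we have $\mathsf h(aX\mid aXK)=\mathsf h(X\mid XK)$ and $\mathsf h(Xa\mid KXa)=\mathsf h(X\mid KX)$. Together with (1), this gives (2).

In (3), given $XK$, the element $X$ is uniform on $L\cap XK$, which is a coset of $L\cap K$. ∎

**Lemma 8.** *Let $X,Y$ be independent with laws $\mu,\nu$. Let $Z=XY$, with law $\mu*\nu$, and let $\mu_z$ be the law of $X$ given $Z=z$. Then*
$$c(\mu)+c(\nu)\le c(\mu*\nu)+\sum_z\mathbb P(Z=z)\,c(\mu_z).$$

*Proof.* Take a single copy of $K$, independent of $(X,Y)$, and put
$$F=(XK,\ KY).$$
Then $F$ determines $K$. Given $K$, the pairs $(X,XK)$ and $(Y,KY)$ are independent. By Lemma 7(1),
$$\mathsf h(X,Y\mid F)=\mathsf h(X\mid XK)+\mathsf h(Y\mid KY)=c(\mu)+c(\nu).$$
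The pairs $(X,Y)$ and $(Z,X)$ determine each other, so the chain rule gives
$$c(\mu)+c(\nu)=\mathsf h(Z\mid F)+\mathsf h(X\mid Z,F).$$

We bound the two terms separately. First, $F$ determines the product set
$$(XK)(KY)=XKY=ZK^Y .$$
Given any value of $(X,Y)$, the subgroup $K^Y$ has the law of $K$, by invariance. So $K^Y$ is independent of $Z$ and distributed as $K$. Therefore
$$\mathsf h(Z\mid F)\le\mathsf h(Z\mid ZK^Y)=c(\mu*\nu).$$
Second, since $K$ is independent of $(X,Z)$,
$$\mathsf h(X\mid Z,F)\le\mathsf h(X\mid Z,XK)=\sum_z\mathbb P(Z=z)\,c(\mu_z).\qquad∎$$

*Proof of Theorem 6.* The function $\Psi(\mu)=c(\mu)-\theta\,\mathsf h(\mu)$ is continuous on the simplex of probability measures on $G$. Let $\Psi_{\max}$ be its maximum, and let $\mathcal M$ be the compact set of maximizers. By Lemma 7(3), it suffices to show that $\mathcal M$ contains the uniform measure on a normal subgroup.

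By Lemma 7(2), $\mathcal M$ is closed under left and right translation, and hence under conjugation. In the notation of Lemma 8, the chain rule gives
$$\mathsf h(\mu)+\mathsf h(\nu)=\mathsf h(\mu*\nu)+\sum_z\mathbb P(Z=z)\,\mathsf h(\mu_z).$$
Combining this identity with Lemma 8, we get for $\mu,\nu\in\mathcal M$
$$2\Psi_{\max}\le\Psi(\mu*\nu)+\sum_z\mathbb P(Z=z)\Psi(\mu_z)\le\Psi(\mu*\nu)+\Psi_{\max}.$$
So $\mathcal M$ is closed under convolution.

Choose $\mu\in\mathcal M$ of largest entropy. After translating, we may assume that its support $S$ contains $1$. Write $\mu y$ for the right translate of $\mu$ by $y$, and let $N=\{y:\mu y=\mu\}$. This is a subgroup, and $N\subseteq SN=S$.

Let $g\in G$, and let $\nu\in\mathcal M$ be the conjugate of $\mu$ by $g$. Its support is $S^g$. The measure
$$\mu*\nu=\sum_y\nu(y)\,\mu y$$
lies in $\mathcal M$, so its entropy is at most $\mathsf h(\mu)$. Every $\mu y$ has entropy $\mathsf h(\mu)$. By strict concavity, the measures $\mu y$ with $y\in S^g$ all coincide. Since $1\in S^g$, this means $S^g\subseteq N$.

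Thus $S^g\subseteq N\subseteq S$ for all $g$, so $S=N$ is a normal subgroup. The measure $\mu$ is supported on $N$ and invariant under $N$, so it is uniform on $N$. ∎

## 3. Growth and covering

*Proof of Theorem 4.* Put $\alpha=1/\beta\in(0,1)$. For every $N\trianglelefteq G$, including $N=G$, we have
$$\log|H|-\log|H\cap N|=\log|HN:N|\ge\alpha\log|G:N|.$$
Equivalently,
$$\log|H\cap N|-\alpha\log|N|\le\log|H|-\alpha\log|G| .$$

Let $K$ be a uniformly random conjugate of $H$, so that $|K\cap N|=|H\cap N|$ for normal $N$. Let $X$ be uniform on $A$ and independent of $K$. Theorem 6 with $\theta=\alpha$ gives
$$\mathsf h(X\mid XK)\le\log|H|-\alpha\log\frac{|G|}{|A|}.$$
Given $K$, the coset $XK$ takes $|AK|/|H|$ values. Hence
$$\log|A|=\mathsf h(X\mid K)=\mathsf h(XK\mid K)+\mathsf h(X\mid XK)\le\mathbb E\log|AK|-\alpha\log\frac{|G|}{|A|}.$$
This is the required inequality. If $N$ attains the maximum defining $\beta$, then $|NH^g|=|N|\,|G:N|^\alpha$ for all $g$, so equality holds for $A=N$.

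In particular, for each non-empty $A$ there is $g\in G$ with
$$\log\frac{|G|}{|AH^g|}\le(1-\alpha)\log\frac{|G|}{|A|}.\tag{1}$$
Start from $A=\{1\}$ and apply (1) $t$ times. We obtain a product of $t$ conjugates of $H$ of size at least $|G|^{1-(1-\alpha)^t}$. Since $(1-\alpha)^t\le e^{-\alpha t}$, the last assertion follows. ∎

*Proof of Theorem 1.* The lower bound was noted in the introduction. Let $n=|G:H|$. As $H$ is not normal, $n\ge3$, and so $t=\lceil\beta\ln\log n\rceil\ge1$.

Start from $H$ and apply (1) $t$ times. We obtain a set $A=HH^{g_1}\cdots H^{g_t}$ with
$$\log\frac{|G|}{|A|}\le(1-\alpha)^t\log n<e^{-\alpha t}\log n\le1 .$$
Thus $|A|>|G|/2$. For every $x\in G$ the sets $A$ and $Ax$ intersect, so $x\in A^{-1}A$. Therefore
$$G=A^{-1}A=H^{g_t}\cdots H^{g_1}\,H\,H^{g_1}\cdots H^{g_t},$$
a product of $2t+1$ conjugates of $H$. ∎

## 4. The double logarithm is necessary

The construction is based on the standard example that separates set cover from its fractional relaxation.

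*Proof of Theorem 2.* Let $d\ge3$ tend to infinity. Implied constants may depend on $r$. Put
$$\Omega=(\mathbb F_2^d\setminus\{0\})\times\{1,\dots,r\},\qquad Q=\mathrm{GL}_d(2)\times\mathrm{Alt}(r).$$
The group $Q$ acts faithfully and transitively on $\Omega$. Let $S=\{(v,1):v_1=1\}$, a set of size $2^{d-1}$. Its setwise stabilizer $Q_0$ is the product of a subgroup of index $2^d-1$ in $\mathrm{GL}_d(2)$ and a subgroup of index $r$ in $\mathrm{Alt}(r)$.

Let $T=\mathrm{Alt}(5)$. For $S'\subseteq\Omega$, write $T^{S'}$ for the subgroup of $T^\Omega$ consisting of the elements supported on $S'$. Define
$$G=T^\Omega\rtimes Q,\qquad H=T^S\rtimes Q_0 .$$

*The value of $\beta$.* The subgroup $T^\Omega$ is minimal normal in $G$ and has trivial centralizer, so it lies in every non-trivial normal subgroup. The non-trivial proper quotients of $G$ are therefore $Q$ and its simple direct factors. In each of these, the order of the image of $H$ is at least the square root of the order of the quotient. Hence $H$ has normal closure $G$, and the terms with $N\ne1$ in the definition of $\beta$ are at most 2.

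Since $\log|Q|=O(d^2)$, we have $\log|G|/\log|H|\to2r$. Thus
$$\beta(G,H)\to2r,\qquad\log\log|G:H|=d+O(1).$$

*The lower bound for $\gamma$.* Suppose that $G$ is a product of $m$ conjugates of $H$. Each conjugate of $H$ is a union of $|Q_0|$ cosets of a conjugate of $T^S$. Each conjugate of $T^S$ has the form $T^{S'}$ with $S'$ a $Q$-translate of $S$. Expand the product and move the coset representatives to the right. This shows that $G$ is a union of at most $|Q|^m$ cosets of subgroups of the form $T^{S_1\cup\dots\cup S_m}$, where the $S_i$ are translates of $S$.

Each $S_i$ equals $\{v:\lambda_i(v)=1\}\times\{j_i\}$ for some linear functional $\lambda_i$ and some index $j_i$. Some $j\in\{1,\dots,r\}$ occurs at most $m/r$ times among the $j_i$. The common kernel of the corresponding functionals has dimension at least $d-m/r$. So $S_1\cup\dots\cup S_m$ misses at least $2^{d-m/r}-1$ points of $\Omega$. Consequently
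$$60^{|\Omega|}\le|G|\le|Q|^m\,60^{|\Omega|-2^{d-m/r}+1},$$
which gives $2^{d-m/r}\le1+m\log|Q|$.

If $m\le rd$, the right side is $O(d^3)$. So in all cases $m\ge r(d-3\log d-O(1))$, which proves the theorem. ∎

## 5. A logarithmic bound for every subgroup

We use two published consequences of CFSG.

* **(F1)** [LNS2, Theorem 3] There is an absolute constant $c_0$ such that, if $T$ is simple and $S\subseteq T$ has at least two elements, then $T$ is a product of at most $c_0\log|T|$ conjugates of $S$.
* **(F2)** [LOST] Every element of a finite quasisimple group is a product of two commutators.

Let $H\le G$ have normal closure $G$. For non-empty $S\subseteq G$, let $\ell(S)$ be the least $m\ge0$ such that $S$ is contained in a product of $m$ conjugates of $H$. Write $\ell(x)=\ell(\{x\})$. The function $\ell$ is invariant under conjugation and inversion, and
$$\ell(SS')\le\ell(S)+\ell(S'),\qquad\ell(\{1,x\})=\ell(x),\qquad\ell([u,x])\le2\ell(x).$$
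The last inequality holds because $[u,x]=(x^{-1})^ux$.

Central chief factors obstruct a direct induction along a chief series. We avoid them by using quasi-minimal normal subgroups, a device of Nikolov and Segal [NS].

**Lemma 9.** *Let $N$ be minimal among the non-trivial normal subgroups of $G$ that satisfy $[N,G]=N$. Then*
$$\ell(N)\le1+C_1\log|N:N\cap H|,\qquad\text{where }C_1=\max(8,\,64c_0).$$

*Proof.* We begin with two observations.

First, every $M\trianglelefteq G$ with $M<N$ is central in $N$. Indeed, by minimality of $N$, the series $M\ge[M,G]\ge[M,G,G]\ge\cdots$ ends at $1$. So $M$ lies in some term $Z_i(G)$ of the upper central series. That term commutes with the $i$-th term of the lower central series, which contains $N$.

Second, let $\Sigma$ be the set of all $[u,w]$ with $u\in N$ and $w$ in a conjugate of $H$. This is a normal subset of $G$ contained in $N$, and $\ell(a)\le2$ for all $a\in\Sigma$. Modulo $\langle\Sigma\rangle$, the group $N$ is centralized by every conjugate of $H$, and hence by $G$. Thus $N=[N,G]=\langle\Sigma\rangle$.

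Put $M_0=N\cap H$, so that $\ell(M_0)\le1$.

**Case 1: $N'<N$.** Then $N'\le Z(N)$, and so $N'$ is generated by the commutators $[a,b]$ with $a,b\in\Sigma$. Let $x_1,\dots,x_s$ be a list of these commutators followed by the elements of $\Sigma$. Put $M_i=\langle M_0,x_1,\dots,x_i\rangle$, so that $M_s=N$.

In the first part of the list $x_i$ is central in $N$, and in the second part $M_{i-1}\ge N'$. So $M_{i-1}\trianglelefteq M_i$ for all $i$. The quotient is cyclic, generated by the image of $x_i$. Let $e_i$ be its order.

For $a,b\in\Sigma$, $u\in N$ and $w\in G$ we have
$$[a,b]^j=[a^j,b],\qquad[u,w]^j\equiv[u^j,w]\pmod{N'} .$$
Hence every power of $x_i$ is congruent modulo $M_{i-1}$ to an element $y$ with $\ell(y)\le4$. Choose such an element $y_k$ for each power $x_i^{2^k}$ with $0\le k<\lceil\log e_i\rceil$. Binary expansion of exponents gives
$$M_i=M_{i-1}\prod_k\{1,y_k\}.$$
Therefore
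$$\ell(N)\le1+4\sum_i\lceil\log e_i\rceil\le1+8\log|N:M_0| .$$

**Case 2: $N'=N$.** By the first observation, $N/Z(N)$ is a non-abelian chief factor of $G$. As $N$ is perfect, it is a central product of quasisimple groups $L_1,\dots,L_s$, each normal in $N$. Put $N_0=1$ and
$$N_i=L_1\cdots L_i,\qquad M_i=M_0N_i,\qquad e_i=|M_i:M_{i-1}|=|L_i:L_i\cap M_{i-1}| .$$
It suffices to find sets $R_i$ with
$$M_i\subseteq R_iM_{i-1}\qquad\text{and}\qquad\ell(R_i)\le C_1\log e_i .$$
If $e_i=1$, take $R_i=\{1\}$. Otherwise write $L=L_i$, $J=L\cap M_{i-1}$ and $T=L/Z(L)$. Note that $M_i=LM_{i-1}$.

*(a) Suppose $e_i\le|T|^{1/2}$.* Every proper normal subgroup $Z$ of $L$ is central. So $|L:Z|\ge|T|$, and
$$|JZ:Z|\ge|L:Z|/e_i\ge|L:Z|^{1/2}.$$
Hence $J$ has normal closure $L$ in $L$, and $\beta(L,J)\le2$. By Theorem 1, $L=J^{u_1}\cdots J^{u_m}$ with $u_j\in L$ and
$$m\le4\ln\log e_i+3\le4\log e_i .$$
Since $J\le M_0N_{i-1}$ and $N_{i-1}\trianglelefteq N$, we get $L\subseteq M_0^{u_1}\cdots M_0^{u_m}N_{i-1}$. Take $R_i=M_0^{u_1}\cdots M_0^{u_m}$.

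*(b) Suppose $e_i>|T|^{1/2}$.* As $\Sigma$ generates $N$, some $a\in\Sigma$ does not centralize $L$. If $[u,a]$ lay in $Z(L)$ for all $u\in L$, then $u\mapsto[u,a]$ would be a non-trivial homomorphism from the perfect group $L$ to an abelian group. So there is $x=[u,a]\in L\setminus Z(L)$, and $\ell(x)\le4$.

By (F1), some product $P$ of at most $c_0\log|T|$ conjugates of $\{1,x\}$ in $L$ satisfies $PZ(L)=L$. Every commutator of elements of $L$ then lies in $P^{-1}P^{-1}PP$. By (F2),
$$\ell(L)\le8\ell(P)\le32c_0\log|T|\le64c_0\log e_i .$$
Take $R_i=L$. ∎

*Proof of Theorem 5.* We show by induction on $|G|$ that
$$\gamma(G,H)\le1+(C_1+1)\log|G:H|$$
whenever $H$ has normal closure $G$. This gives the theorem with $C=C_1+2$.

The case $H=G$ is trivial. Otherwise $G$ is not nilpotent, so a subgroup $N$ as in Lemma 9 exists. By induction applied to $G/N$, we have $G=NP$, where $P$ is a product of at most $1+(C_1+1)\log|G:HN|$ conjugates of $H$.

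If $N\le H$, then $G=P$ and we are done. If not, Lemma 9 gives $\ell(N)\le(C_1+1)\log|N:N\cap H|$. The claim follows, because $|G:H|=|G:HN|\,|N:N\cap H|$. ∎

## 6. Further consequences of the entropy inequality

This section does not use CFSG. In Theorem 6, take $K$ to be a uniformly random conjugate of $H$, and take $X$ uniform on a subgroup $L$. For all $H,L\le G$ and $\theta\in\mathbb R$ we obtain
$$\mathbb E_g\log|L\cap H^g|-\theta\log|L|\ \le\ \max_{N\trianglelefteq G}\big(\log|H\cap N|-\theta\log|N|\big).\tag{2}$$

### Base sizes

The base size $b(G)$ of a permutation group is the least number of point stabilizers with trivial intersection.

**Corollary 10.** *Let $G$ be a transitive permutation group with point stabilizer $H\ne1$, and put*
$$\beta^*=\max_{1\ne N\trianglelefteq G}\frac{\log|N|}{\log|N:N\cap H|}.$$
*Then $\beta^*\le b(G)\le2+\beta^*\ln\log|H|$.*

*Proof.* All orbits of a normal subgroup $N$ have length $|N:N\cap H|$. So $|N|\le|N:N\cap H|^{b(G)}$, which gives the lower bound.

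For $\theta=1-1/\beta^*$, the right side of (2) is $0$. So for each $L\le G$ there is $g$ with $\log|L\cap H^g|\le\theta\log|L|$. Start from $L=H$ and apply this $t=\lfloor\beta^*\ln\log|H|\rfloor+1$ times. We obtain an intersection $I$ of $t+1$ point stabilizers with $\log|I|\le e^{-t/\beta^*}\log|H|<1$. Hence $I=1$. ∎

The double logarithm is again necessary. Let the group $G$ of Section 4 act on the cosets of $T^{\Omega\setminus S}$. Then $\beta^*\to2r$, while $b(G)\ge rd$, because fewer than $rd$ translates of $S$ cannot cover $\Omega$.

For primitive groups of degree $n$ we have $\beta^*=\log|G|/\log n$. In that case $b(G)=O(\beta^*)$ is Pyber's conjecture, whose proof was completed in [DHM] using CFSG. Corollary 10 proves it without CFSG up to a double logarithm, in a form that applies to all transitive groups.

### Almost normal subgroups

Schlichting [Sch] and Bergman and Lenstra [BL] showed that if the indices $|H:H\cap H^g|$ are bounded, then $H$ is commensurable with a normal subgroup. For finite groups we obtain a polynomial bound with the optimal exponent.

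**Corollary 11.** *Let $H\le G$, and let $k$ be the geometric mean of $|H:H\cap H^g|$ over $g\in G$. Then some $N\trianglelefteq G$ satisfies*
$$|H:H\cap N|\cdot|N:H\cap N|\le k^2 .$$

*Proof.* Take $L=H$ and $\theta=\frac12$ in (2). For some $N\trianglelefteq G$ this gives
$$\tfrac12\log|H|-\log k\le\log|H\cap N|-\tfrac12\log|N|,$$
which rearranges to the claim. ∎

To see that the exponent 2 is optimal, take $r=1$ in Section 4 and consider the subgroup $T^S$. Here $k\le60^{2^{d-2}}$, while the product of the two indices is at least $60^{2^{d-1}-1}$ for every normal subgroup $N$.

### Commuting probability

Suppose that two uniformly random elements of $G$ commute with probability $\varepsilon$. P. M. Neumann [Neu] (see also [Ebe]) showed that $G$ has a normal subgroup $W$ with $|G:W|$ and $|W'|$ bounded in terms of $\varepsilon$. If we do not require normality, the bounds can be made polynomial.

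**Corollary 12.** *If $G$ has commuting probability $\varepsilon$, then some $W\le G$ satisfies $|G:W|\cdot|W'|\le\varepsilon^{-3}$.*

*Proof.* First let $U$ be any finite group, and let $k(U)$ be the geometric mean of the class sizes $|u^U|$ over $u\in U$. The diagonal subgroup $\Delta\le U\times U$ satisfies
$$|\Delta:\Delta\cap\Delta^{(a,b)}|=|(ab^{-1})^U|.$$
By Corollary 11, there is $N\trianglelefteq U\times U$ with $|\Delta:\Delta\cap N|\,|N:\Delta\cap N|\le k(U)^2$.

Let $W=\{w:(w,w)\in N\}$. Taking commutators with $U\times1$ shows that $N$ contains $[W,U]\times1$, which meets $\Delta$ trivially. Hence
$$|U:W|\cdot|[W,U]|\le k(U)^2.\tag{3}$$

We now choose $U$ to be a suitable centralizer, a step modelled on Lampert's argument for trilinear forms [Lam]. Let $(X,Y)$ be a uniformly random commuting pair in $G$. Then
$$\log(\varepsilon|G|^2)=\mathsf h(X)+\mathbb E\log|C_G(X)|\le2\log|G|-\mathbb E\log|X^G| .$$
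So $\mathbb E\log|X^G|\le\log(1/\varepsilon)$, and the same holds for $Y$ by symmetry. Given $X=x$, the element $Y$ is uniform on $C_G(x)$. Therefore some centralizer $U=C_G(x)$ satisfies
$$\log|G:U|+2\,\mathbb E_{y\in U}\log|y^G|\le3\log(1/\varepsilon).$$
Since $|y^U|\le|y^G|$, we get $|G:U|\,k(U)^2\le\varepsilon^{-3}$. Now apply (3). ∎

## 7. Concluding remarks

Theorem 1 does not extend from subgroups to arbitrary subsets. If $x$ generates a cyclic group of prime order $p$, then $p-1$ copies of $\{1,x\}$ are needed to cover it.

The subgroups in Theorem 2 are not maximal. We do not know whether the double logarithm can be removed from Corollary 3.

## References

[BC] A. Bristiel, P. Caputo, *Entropy inequalities for random walks and permutations*, arXiv:2109.06009.

[BJ] J. Bennett, E. Jeong, *Fourier duality in the Brascamp–Lieb inequality*, arXiv:2011.13762.

[BL] G. M. Bergman, H. W. Lenstra, *Subgroups close to normal subgroups*, J. Algebra 127 (1989).

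[CGLMS] J. Cannon, M. Garonzi, D. Levy, A. Maróti, I. I. Simion, *Groups equal to a product of three conjugate subgroups*, Israel J. Math. 215 (2016).

[Chr] M. Christ, *The optimal constants in Hölder–Brascamp–Lieb inequalities for discrete Abelian groups*, arXiv:1307.8442.

[DHM] H. Duyan, Z. Halasi, A. Maróti, *A proof of Pyber's base size conjecture*, Adv. Math. 331 (2018).

[Ebe] S. Eberhard, *Commuting probabilities of finite groups*, arXiv:1411.0848.

[GGMT] W. T. Gowers, B. Green, F. Manners, T. Tao, *On a conjecture of Marton*, Ann. of Math. 201 (2025).

[GL] M. Garonzi, D. Levy, *Factorizing a finite group into conjugates of a subgroup*, arXiv:1407.5937.

[GLMS1] M. Garonzi, D. Levy, A. Maróti, I. I. Simion, *Factorizations of finite groups by conjugate subgroups which are solvable or nilpotent*, arXiv:1501.05678.

[GLMS2] M. Garonzi, D. Levy, A. Maróti, I. I. Simion, *Primitive permutation groups as products of point stabilizers*, arXiv:1508.05659.

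[GLPS] N. Gill, N. Lifshitz, L. Pyber, E. Szabó, *Initiating the proof of the Liebeck–Nikolov–Shalev conjecture*, arXiv:2408.07800.

[Lam] A. Lampert, *Slice rank and analytic rank for trilinear forms*, preprint (2024).

[Lif] N. Lifshitz, *Completing the proof of the Liebeck–Nikolov–Shalev conjecture*, arXiv:2408.10127.

[LNS1] M. W. Liebeck, N. Nikolov, A. Shalev, *A conjecture on product decompositions in simple groups*, Groups Geom. Dyn. 4 (2010), 799–812.

[LNS2] M. W. Liebeck, N. Nikolov, A. Shalev, *Product decompositions in finite simple groups*, Bull. London Math. Soc. 44 (2012).

[LOST] M. W. Liebeck, E. A. O'Brien, A. Shalev, P. H. Tiep, *Commutators in finite quasisimple groups*, Bull. London Math. Soc. 43 (2011).

[Neu] P. M. Neumann, *Two combinatorial problems in group theory*, Bull. London Math. Soc. 21 (1989).

[NS] N. Nikolov, D. Segal, *On finitely generated profinite groups, I: strong completeness and uniform bounds*, Ann. of Math. 165 (2007).

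[Sch] G. Schlichting, *Operationen mit periodischen Stabilisatoren*, Arch. Math. 34 (1980).
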